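# A short proof of Lebedev's multidimensional Beurling–Helson estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev proved a lower bound for the $\ell^p$ norm of the Fourier coefficients of $e^{i\lambda\varphi}$, where $\varphi\in C^{1,\omega}(\mathbb T^m)$ has a gradient range of positive measure. We prove it in two short steps, directly for Fourier series. First, the moduli of the coefficients in a suitable cube around any frequency $\lambda\nabla\varphi(t)$ add up to at least $1/4$. The theorem then follows by double counting. The same argument gives both of Lebedev's local versions.

## 1. The theorem

For a function $f$ on $\mathbb T^m=\mathbb R^m/2\pi\mathbb Z^m$, put
$$
\widehat f(k)=\frac1{(2\pi)^m}\int_{\mathbb T^m}f(x)e^{-ik\cdot x}\,dx,
\qquad
\|f\|_{A_p}=\Big(\sum_{k\in\mathbb Z^m}|\widehat f(k)|^p\Big)^{1/p}\in[0,\infty].
$$
We write $|E|$ for the Lebesgue measure of a set $E$.

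Let $\omega$ be continuous and nondecreasing on $[0,\infty)$, with $\omega(0)=0$. A $C^1$ function belongs to $C^{1,\omega}$ if its gradient has modulus of continuity $O(\omega(\delta))$ as $\delta\to0$. Put $\chi(\delta)=\delta\omega(\delta)$.

We assume throughout that $\omega(\delta)>0$ for $\delta>0$, so that $\chi$ is an increasing bijection of $[0,\infty)$. This is automatic in both theorems below, since otherwise the gradient would be locally constant.

**Theorem 1** (Lebedev [2, Theorem 1]). *Let $1\le p<2$. Let $\varphi\in C^{1,\omega}(\mathbb T^m)$ be real, and suppose that $W=\nabla\varphi(\mathbb T^m)$ has positive measure. Then there is $c>0$ such that, for all real $\lambda$ with $|\lambda|\ge1$,*
$$
\|e^{i\lambda\varphi}\|_{A_p}\ge c\,\Big(|\lambda|^{1/p}\,\chi^{-1}(1/|\lambda|)\Big)^m .
$$

### Previous results

For $m=1$ and $\varphi\in C^2$, the bound $c|\lambda|^{1/p-1/2}$ is due to Leibenson, Kahane and Alpár. Hedstrom obtained $c|\lambda|^{m/2}$ for $p=1$ and $C^2$ phases whose Hessian determinant does not vanish identically. For $m=p=1$ and $\omega(\delta)=\delta^\alpha$, Leblanc obtained the bound with a loss of $(\log|\lambda|)^2$. References for these results are in the introductions of [1, 2].

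Lebedev proved Theorem 1 for $m=1$ in [1] and in general in [2]. He also showed that it is sharp for $\omega(\delta)=\delta^\alpha$, $0<\alpha<1$, and $1<p<1+\alpha$. The proof in [2] is the only earlier proof of the full theorem that I know. He later adapted its method to another class of phases [3]. The recent work of Sanders [4] and Ohrysko [5] on Kahane's conjecture concerns logarithmic growth without smoothness assumptions, which is a different question.

### What is new

The new contribution is the proof, which rests on inequality (2) below. That inequality locates a fixed amount of Fourier mass near every point of $\lambda W$, and it needs no nondegeneracy assumption.

Two ideas come from Lebedev: linearizing the phase at scale $\chi^{-1}(1/|\lambda|)$, and integrating over $\lambda W$. The kernel estimate is the classical one from the proof of Fejér's theorem. Section 4 lists the parts of the proof in [2] that are no longer needed.

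## 2. Proof of Theorem 1

Fejér's kernel $K(s)=\prod_{j=1}^m\frac{1-\cos s_j}{\pi s_j^2}$ is a probability density on $\mathbb R^m$. Its Fourier transform
$$
\psi(\xi)=\int_{\mathbb R^m}e^{i\xi\cdot s}K(s)\,ds=\prod_{j=1}^m\max(1-|\xi_j|,0)
$$
is bounded by $1$ and vanishes outside $(-1,1)^m$. Fix $R>0$ with $\int_{|s|\le R}K\ge5/6$.

Since $\varphi\in C^{1,\omega}$ and $\nabla\varphi$ is bounded, there is $L\ge1$ such that
$$
|\nabla\varphi(x)-\nabla\varphi(y)|\le L\,\omega(|x-y|)\qquad\text{for all }x,y. \tag{1}
$$
Put
$$
f=e^{i\lambda\varphi},\qquad \delta=\chi^{-1}(1/|\lambda|),\qquad N=\lceil RL/\delta\rceil,\qquad Q=(-N,N)^m .
$$

**Step 1.** We claim that
$$
\sum_{k\in u+Q}|\widehat f(k)|\ge\frac14\qquad\text{for every }u\in\lambda W. \tag{2}
$$

Write $u=\lambda\nabla\varphi(t)$. We have
$$
\sum_{k\in u+Q}\widehat f(k)\,e^{ik\cdot t}\,\psi\Big(\frac{k-u}N\Big)
=\int_{\mathbb R^m}f\Big(t+\frac sN\Big)e^{-iu\cdot s/N}K(s)\,ds . \tag{3}
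$$
Indeed, with a character $e^{in\cdot x}$ in place of $f$, this is the definition of $\psi$. It extends to every continuous periodic function by linearity and uniform approximation.

Let $g(h)=\overline{f(t)}\,f(t+h)\,e^{-iu\cdot h}$, so that $|g|\le1$ everywhere. If $|h|\le R/N$, then $|h|\le\delta/L\le\delta$. For such $h$ we have $g(h)=e^{i\theta}$, where, by (1) and the mean value theorem,
$$
|\theta|=|\lambda|\,\big|\varphi(t+h)-\varphi(t)-\nabla\varphi(t)\cdot h\big|
\le|\lambda|\,L|h|\,\omega(|h|)\le|\lambda|\,\delta\,\omega(\delta)=1 .
$$
Thus $\operatorname{Re}g(s/N)\ge\cos1>1/2$ for $|s|\le R$. The right side of (3) therefore has modulus at least
$$
\int_{\mathbb R^m}\operatorname{Re}g(s/N)\,K(s)\,ds\ge\frac12\cdot\frac56-\frac16=\frac14 .
$$
Since $|\psi|\le1$, this proves (2).

**Step 2.** The cube $u+Q$ contains at most $(2N)^m=|Q|$ lattice points. By (2) and Hölder's inequality,
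$$
4^{-p}\le|Q|^{p-1}\sum_{k\in u+Q}|\widehat f(k)|^p\qquad(u\in\lambda W). \tag{4}
$$
Integrate over $u\in\lambda W$. A given $k$ is counted only when $u\in k-Q$, a set of measure $|Q|$. Hence
$$
4^{-p}\,|\lambda|^m\,|W|\le|Q|^p\,\|f\|_{A_p}^p .
$$
Finally, $\delta\le\chi^{-1}(1)$ gives $2N\le C/\delta$ with $C=2\big(RL+\chi^{-1}(1)\big)$. Therefore
$$
\|f\|_{A_p}\ge\frac{|W|^{1/p}}{4\,C^m}\,\big(|\lambda|^{1/p}\delta\big)^m. \qquad\blacksquare
$$

## 3. The local versions

Lebedev also proves two local statements. They were not needed above, but the same proof gives them.

Let $A_p(\mathbb R^m)$ be the space of tempered distributions $F$ with $\widehat F\in L^p(\mathbb R^m)$, normed by $\|\widehat F\|_{L^p}$. Here $\widehat F(\xi)=(2\pi)^{-m}\int F(x)e^{-i\xi\cdot x}dx$ for integrable $F$.

**Theorem 2** (Lebedev [2, Theorems 1′ and 1″]). *Let $1\le p<2$, and let $G$ be $\mathbb T^m$ or $\mathbb R^m$. Let $V\subset\mathbb R^m$ be open, with $V\subset[0,2\pi]^m$ if $G=\mathbb T^m$. Let $\varphi\in C^{1,\omega}(V)$ be real, with $|\nabla\varphi(V)|>0$. Then there is $c>0$ such that*
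$$
\|F\|_{A_p(G)}\ge c\,\Big(|\lambda|^{1/p}\,\chi^{-1}(1/|\lambda|)\Big)^m
$$
*whenever $|\lambda|\ge1$ and $F\in A_p(G)$ equals $e^{i\lambda\varphi}$ on $V$.*

*Proof.* The set $V$ is a countable union of closed balls $B$ whose concentric doubles $2B$ lie in $V$. Choose one for which $W=\nabla\varphi(B)$ has positive measure. Choose $L\ge1$ so large that (1) holds on $2B$ and $\chi^{-1}(1)/L$ is at most the radius of $B$. Define $\delta$, $N$ and $Q$ as before.

Fix $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$ and $\eta=1$ on $2B$, extended periodically if $G=\mathbb T^m$. Put $f=\eta F$. Then $f$ is continuous, $|f|\le1$, and $f=e^{i\lambda\varphi}$ on $2B$. Since $\widehat f=\widehat\eta*\widehat F$,
$$
\|f\|_{A_p(G)}\le\|\eta\|_{A_1(G)}\,\|F\|_{A_p(G)} .
$$
So it suffices to bound $\|f\|_{A_p(G)}$ from below.

Apart from (3) and $|f|\le1$, Step 1 used only that $f=e^{i\lambda\varphi}$ and (1) hold within distance $\delta/L$ of $t$. This is true for every $t\in B$. For $G=\mathbb T^m$, Steps 1 and 2 therefore apply unchanged.

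For $G=\mathbb R^m$, the function $f$ has compact support. Insert the inversion formula $K(s)=(2\pi)^{-m}\int\psi(\zeta)e^{-i\zeta\cdot s}d\zeta$ into the right side of (3). By Fubini's theorem and the substitution $\xi=u+N\zeta$, that side equals
$$
\int_{u+Q}\widehat f(\xi)\,e^{i\xi\cdot t}\,\psi\Big(\frac{\xi-u}N\Big)\,d\xi .
$$
Steps 1 and 2 now apply with integrals over $\xi$ in place of sums over $k$. $\blacksquare$

## 4. Comparison with the earlier proof

Besides the Taylor estimate and the integration over $\lambda W$, the proof of Theorem 1 in [2] has three components.

1. **Transference.** Theorem 1 is reduced to the local theorem on $\mathbb T^m$, and that to the local theorem on $\mathbb R^m$. This uses a cutoff, the Plancherel–Pólya periodization theorem applied to all modulations of the cutoff, and an average over translates of the lattice.
2. **Localization in space.** For each $u\in\lambda W$, an extension $F$ of $e^{i\lambda\varphi}$ is multiplied by a triangle function supported on a cube that depends on $u$. The Fourier transform of the product is estimated at $u$.
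3. **A common majorant.** These estimates concern a different function for each $u$. They are combined by introducing the function with Fourier transform $|\widehat F|$. One then uses the convolution theorem, the positivity of the transform of the triangle function, and Young's inequality.

Section 2 places the triangle function on the frequency side instead. The spatial kernel then has tails, but they cost only the term $1/6$, because $|f|\le1$. This replaces the second component and removes the other two:

- Each $u$ gives a lower bound for a finite sum of coefficients of the same function $f$. No majorant or convolution inequality is needed to combine the bounds.
- The centre $u$ may be any real vector. It therefore does not matter whether $\lambda W$ contains lattice points, and no transference is needed.

The proof of Theorem 1 thus uses no cutoffs, extensions or auxiliary function spaces. It also treats all $|\lambda|\ge1$ at once.

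**A by-product.** Inequalities (2) and (4) do not use the hypothesis $|W|>0$. Let $\varphi\in C^{1,\omega}(\mathbb T^m)$ be any real function. Suppose that $W$ contains $M$ points whose mutual distances in the maximum norm are at least $2N/|\lambda|$. The corresponding cubes $u+Q$ are disjoint, so summing (4) over them gives
$$
\|e^{i\lambda\varphi}\|_{A_p}\ge\tfrac14\,M^{1/p}\,(2N)^{-m(1-1/p)} .
$$
For example, let $\omega(\delta)=\delta^\alpha$, and suppose that for all small $\varepsilon$ the set $W$ contains at least $c\varepsilon^{-d}$ points that are $\varepsilon$-separated. Then $\|e^{i\lambda\varphi}\|_{A_1}\ge c'|\lambda|^{d\alpha/(1+\alpha)}$ for large $|\lambda|$. Lebedev [3] obtained bounds in terms of covering numbers for phases of the special form $a(x)\cdot b(y)$.
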